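# Optimal topology-guided sampling of Gaussian fields in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mischaikow and Wanner bounded the probability that a particular nonuniform grid miscounts the nodal domains of a nonhomogeneous Gaussian process on an interval. They asked for a theory of optimal sampling in higher dimensions. We show that in every dimension $d$, the least probability of computing the wrong topology from a quasi-uniform triangulation with $n$ vertices is asymptotically $(\int\kappa^{d/(d+2)})^{(d+2)/d}n^{-2/d}$. The optimal vertex density is unique and proportional to $\kappa^{d/(d+2)}$. The function $\kappa$ is given by a periodic cell problem and has explicit upper and lower bounds. For $d=1$ we prove that the Mischaikow–Wanner bound is an asymptotic equality and that no other grid does better.

## 1. Introduction

### 1.1 The problem

Let $D=[0,1]^d$ and let $f$ be a Gaussian random element of $C^2(D)$. Its mean is arbitrary, so $f=u-\mu$ covers a centred field $u$ with a threshold function $\mu$. We assume:

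* **(H1)** For each $x\in D$, the vector $(f(x),\nabla f(x),\nabla^2f(x))$ is nondegenerate in $\mathbb R\times\mathbb R^d\times \mathrm{Sym}_d$.
* **(H2)** For $x\in\operatorname{int}D$ and $y\in D\setminus\{x\}$, the pair $(f(x),f(y))$ is nondegenerate.

For example, both hold if $u$ is a polynomial of degree $N\ge2$ with a nondegenerate Gaussian coefficient vector and $\mu\in C^2$.

Two functions $\varphi,\psi$ on $D$ have the same *type* if $\operatorname{sign}\psi\circ\Phi=\operatorname{sign}\varphi$ for some homeomorphism $\Phi$ of $D$ isotopic to the identity. Write $N^\pm=\{\pm\varphi\ge0\}$. Fix a function $I$ of the type that determines either the two component counts $\beta_0(N^\pm)$ or the two Euler characteristics $\chi(N^\pm)$. For instance, $I$ may be either of these pairs, the homology of $N^\pm$, or the type itself.

A triangulation is a locally finite geometric simplicial complex. For a triangulation $T$ of $D$ with $|T|$ vertices, let $f_T$ be the piecewise affine interpolant of $f$. The type of $f_T$ depends only on the signs of $f$ at the vertices. We study the error probability
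$$e(T)=\mathbb P\{I(f_T)\ne I(f)\}.$$
For $d=1$, the sets $\{\pm f_T\ge0\}$ almost surely have as many components as the cubical approximations of [MW10].

### 1.2 Previous results

For $d=1$, under (H1) and some additional smoothness, Mischaikow and Wanner [MW10, Theorem 1.4] found an explicit function $\mathcal C$ with the following property. If the $M$ cells of a grid carry equal shares of $\int\mathcal C^{1/3}$, then the component counts are wrong with probability at most
$$M^{-2}\Big(\int\mathcal C^{1/3}\Big)^3+O(M^{-3}).\tag{1}$$
Their grid is chosen to optimise an upper bound, and they prove no lower bound. They pose the higher-dimensional problem in their Section 6.

For $d=2$ there are upper bounds on uniform lattices. An $M\times M$ grid has error $O(M^{-2})$ for periodic Gaussian fields [MW07]. For stationary fields on a domain of size $s$, a mesh size $o(s^{-1-\delta})$ suffices [BM]. Related work treats the smallest gaps between zeros of stationary processes [FGY], and adaptive certified meshing [CET], which uses more information than signs at prescribed points. I know of no earlier result giving the optimal constant or the optimal sampling density for $d\geq2$, or optimality among all grids for $d=1$.

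### 1.3 New results

A $d$-simplex is *$(A,h)$-uniform* if it has diameter at most $Ah$ and contains a ball of radius $h/A$. A triangulation is $(A,h)$-uniform if all its $d$-simplices are.

A sequence $T_j$ with $|T_j|\to\infty$ is *quasi-uniform* if, for some fixed $A$, each $T_j$ is $(A,|T_j|^{-1/d})$-uniform. Since $A$ is arbitrary, this allows graded, anisotropic and unstructured meshes. The sequence has *vertex density* $\rho$ if $|T_j|^{-1}\sum_v\delta_v\to\rho\,dx$ weakly. Every quasi-uniform sequence has a subsequence with a vertex density.

Let $p_x$ be the density of $(f(x),\nabla f(x))$ at $0$. Let $F_x$ be $f$ conditioned on $f(x)=0$, $\nabla f(x)=0$, and put $H_x=\nabla^2F_x(x)$. With $\omega_d$ the volume of the unit ball, set
$$\kappa_-(x)=\frac{d\,\omega_d^{-2/d}}{2(d+2)}\;p_x\,\mathbb E\big[|\det H_x|^{1+1/d};\ H_x\text{ definite}\big].$$
By (H1), $\kappa_-$ is continuous and positive.

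**Theorem 1.** Assume (H1) and (H2). The function $\kappa$ defined in (8) below is measurable and satisfies
$$\kappa_-(x)\le\kappa(x)\le C_d\,p_x\,\mathbb E\|H_x\|^{d+1}\quad\text{for a.e. }x.\tag{2}$$
Put
$$\Lambda=\Big(\int_D\kappa^{d/(d+2)}\Big)^{(d+2)/d},\qquad \rho_*=\frac{\kappa^{d/(d+2)}}{\int_D\kappa^{d/(d+2)}}.$$

**(a)** Every $(A,h)$-uniform $T$ has $e(T)\le Ch^2$, where $C$ depends only on $A$ and the law of $f$.

**(b)** Every quasi-uniform sequence with vertex density $\rho$ satisfies
$$\liminf_j|T_j|^{2/d}e(T_j)\ \ge\ \int_D\kappa\rho^{-2/d}\ \ge\ \Lambda .$$
The second inequality is strict unless $\rho=\rho_*$ a.e.

**(c)** Let $\rho$ be a probability density bounded away from $0$ and $\infty$, such as $\rho_*$, and let $\varepsilon>0$. There is a quasi-uniform sequence $T_n$ with $|T_n|\le n$ and $|T_n|/n\to1$, whose vertex density is within $\varepsilon$ of $\rho$ in $L^1$, such that
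$$\limsup_n n^{2/d}e(T_n)\le\int_D\kappa\rho^{-2/d}+\varepsilon .$$

**(d)** If $I=(\chi(N^+),\chi(N^-))$, then $\kappa(x)$ depends only on the mean and covariance of $(f,\nabla f,\nabla^2f)(x)$. If $d=1$, then $\kappa=\kappa_-=\mathcal C$ for every $I$.

Thus $\Lambda$ is exactly the infimum of the asymptotic error constants of quasi-uniform sequences. The next bound needs no mesh and no regularity of the sample.

**Theorem 2.** Assume (H1) and (H2). For arbitrary sets $V_n\subset D$ of at most $n$ points,
$$\liminf_n n^{2/d}\,\mathbb P\{\text{some component of }\{f\neq0\}\text{ misses }V_n\}\ge\Big(\int_D\kappa_-^{d/(d+2)}\Big)^{(d+2)/d}.$$

**Corollary 3.** Let $d=1$ and assume (H1) and (H2). The probability that the Mischaikow–Wanner grid miscounts the components is asymptotic to $M^{-2}(\int\mathcal C^{1/3})^3$. So is the infimum of this probability over all grids with $M$ cells.

Hypothesis (H2) cannot be dropped. If $f$ has period $1/2$ and $M$ is even, applying (1) on $[0,1/2]$ halves the bound.

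For $d\ge2$ we do not solve the cell problem (8) in closed form, and the optimality of $\Lambda$ is proved only among quasi-uniform meshes. We give no rate for the remainder terms.

The form of $\Lambda$ and the volume bound behind $\kappa_-$ are modelled on Zador's theorem in quantization [GL]. Conditioning on a critical zero, with weight $|\det H_x|$, also underlies the pivotal measures of [BMR]. Comparing $f$ and $f_T$ through Clarke's notion of a regular value is an idea used in [BW].

**Notation.** We write $\|\varphi\|$ for the $C^2(D)$ norm and $\|\varphi\|_{\rm Lip}=\sup|\varphi|+\operatorname{ess\,sup}|\nabla\varphi|$. On an $(A,h)$-uniform simplex, Taylor's formula gives
$$|\varphi_T-\varphi|\le C_Ah^2\sup\|\nabla^2\varphi\|,\qquad|\nabla(\varphi_T-\varphi)|\le C_Ah\sup\|\nabla^2\varphi\|.\tag{3}$$

## 2. Regular functions

The cube is the disjoint union of its open faces, including its interior and its corners. A zero $y$ of a Lipschitz function $\varphi$ is *regular* if some vector $v$, tangent to the face containing $y$, satisfies $\partial_v\varphi\ge1$ almost everywhere in a neighbourhood of $y$ in $D$. We take this neighbourhood so small that $v$ is tangent to every face it meets.

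We call $\varphi$ regular if all its zeros are regular. For $C^1$ functions, the nonregular zeros are the zeros that are critical points of the restriction to their face. Corners count as critical points.

**Lemma 4.** The regular functions form an open set for $\|\cdot\|_{\rm Lip}$, and the type is locally constant on this set. In particular, if all convex combinations of $\varphi$ and $\psi$ are regular, then $\varphi$ and $\psi$ have the same type.

*Proof.* Let $\varphi$ be regular with zero set $Z$. A partition of unity gives a smooth vector field $X$, tangent to all faces, with $X\varphi\ge1$ a.e. on $\{|\varphi|<a\}$ for some $a>0$. Its flow $\Phi_s$ preserves $D$. Along orbit segments in $\{|\varphi|<a\}$, the function $\varphi$ increases at rate at least $1$. This holds for almost every starting point by Fubini, and hence for all by continuity.

For small $\varepsilon$, the map $(z,s)\mapsto\Phi_s(z)$ is therefore injective on $Z\times[-\varepsilon,\varepsilon]$, and so is a homeomorphism onto its image. The image $U$ of $Z\times(-\varepsilon,\varepsilon)$ is open, since a sign change along an orbit persists on nearby orbits. Hence $|\varphi|$ is bounded below off $U$.

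Let $\psi$ be sufficiently close to $\varphi$. Then $\psi$ has the sign of $\varphi$ off $U$, and $X\psi\ge1/2$ near $\overline U$. So $\psi$ is regular and has exactly one zero $\Phi_{s(z)}(z)$ on each segment, with $s(z)$ continuous. For $\lambda\in[0,1]$, reparametrise each segment by the piecewise affine map that fixes $\pm\varepsilon$ and sends $0$ to $\lambda s(z)$. Extending by the identity gives the isotopy. ∎

The collar also shows that $N^\pm$ are compact neighbourhood retracts, so their Euler characteristics are defined. We use $I$ only on regular functions.

A piecewise affine function that vanishes at no vertex is regular. Indeed, it is nonconstant on the smallest simplex containing a given zero, and a derivative along that simplex has the same value on all $d$-simplices containing the zero.

## 3. Surgery at a critical zero

Call a pair $(x,F)\in\operatorname{int}D\times C^2(D)$ *simple* if $F(x)=0$, $\nabla F(x)=0$, the Hessian $H=\nabla^2F(x)$ is invertible, and all other zeros of $F$ are regular. Fix such a pair and put $q(z)=\frac12z\cdot Hz$.

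A *model* is a locally Lipschitz function $Q$ on $\mathbb R^d$ with only regular zeros and with
$$[Q]:=|Q(0)|+\operatorname{ess\,sup}|\nabla(Q-q)|<\infty .$$
For example, $q+t$ is a model when $t\ne0$.

Write $Q_j\rightsquigarrow Q$ if $Q_j\to Q$ locally uniformly and each zero of $Q$ has a neighbourhood and a vector $v$ such that $\partial_vQ\ge1$ and $\partial_vQ_j\ge1$ a.e. there, for all large $j$. By compactness, in any fixed ball all convex combinations of $Q_j$ and $Q$ then have only regular zeros for large $j$.

Fix a smooth $\theta:\mathbb R^d\to[0,1]$, equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. We insert $Q$ into $F$ at scale $h$ by setting
$$G_{R,h}[Q](y)=F(y)+\theta\Big(\frac{y-x}{Rh}\Big)\Big(h^2Q\Big(\frac{y-x}h\Big)-F(y)\Big).$$

**Lemma 5.** For $R$ large and then $h$ small, $G_{R,h}[Q]$ is regular and its type does not depend on $R$ or $h$. Denote this type by $F\#Q$.

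1. If $h_j\to0$, $\|\varphi_j-F\|_{\rm Lip}=O(h_j)$ and $h_j^{-2}\varphi_j(x+h_j\,\cdot)\rightsquigarrow Q$, then $\varphi_j$ is regular of type $F\#Q$ for large $j$.
2. If $Q_j\rightsquigarrow Q$ are models with $[Q_j]$ bounded, then $F\#Q_j=F\#Q$ for large $j$.
3. If all convex combinations of $Q$ and $Q'$ are models, then $F\#Q=F\#Q'$.
4. $F\#(\lambda^2Q(\cdot/\lambda))=F\#Q$ for $\lambda>0$.

*Proof.* We first show that for each $b$ there is $R_0$ such that, for small $h$,

$(*)$ every $\varphi$ with $\|\varphi-F\|_{\rm Lip}\le bh$ has only regular zeros outside $B(x,R_0h)$.

On a fixed ball around $x$ we have $|\nabla F(y)|\ge c|y-x|$. There, take $R_0=2b/c$ and let $v$ be a multiple of $\nabla F(y)$. Outside that ball, finitely many of the neighbourhoods in the definition of regularity cover the zeros of $F$, and $|F|$ is bounded below off them. This proves $(*)$.

Next let $R\ge1$, and let $h$ be small in terms of $R$ and $F$. On $B(x,3Rh)$, the function $h^2Q((\cdot-x)/h)-F$ has gradient at most $([Q]+1)h$ and modulus at most $4R([Q]+1)h^2$. Hence
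$$\|G_{R,h}[Q]-F\|_{\rm Lip}\le C_\theta([Q]+1)h,\tag{4}$$
with $C_\theta$ independent of $R$.

Take $b\ge C_\theta([Q]+1)$ and $R'\ge R\ge R_0$. For small $h$, any convex combination of $G_{R,h}[Q]$ and $G_{R',h}[Q]$ equals the rescaled $Q$ on $B(x,2Rh)$, and is therefore regular by $(*)$. This gives regularity and independence of $R$.

For $\lambda$ near $1$, choose diffeomorphisms $\Phi_\lambda$ of $D$, smooth in $\lambda$, with $\Phi_1=\mathrm{id}$ and $\Phi_\lambda(y)=x+\lambda(y-x)$ on $B(x,4Rh)$. Then $G_{R,\lambda h}[Q]\circ\Phi_\lambda\to G_{R,h}[Q]$ in Lipschitz norm as $\lambda\to1$. So the type is locally constant in $h$, and hence constant for small $h$. The thresholds for $R$ and $h$ depend on $Q$ only through a bound on $[Q]$.

For item 1, enlarge $b$ so that $\|\varphi_j-F\|_{\rm Lip}\le bh_j$. For large $j$, convex combinations of $\varphi_j$ and $G_{R,h_j}[Q]$ have only regular zeros in $B(x,2Rh_j)$, by the convergence $\rightsquigarrow$. Elsewhere $(*)$ applies. Now use Lemma 4.

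Items 2 and 3 follow in the same way with $R,h$ fixed, since $G_{R,h}[Q]$ is affine in $Q$. Item 4 follows from $G_{R,h}[\lambda^2Q(\cdot/\lambda)]=G_{R/\lambda,\lambda h}[Q]$. ∎

## 4. Gaussian estimates

By Fernique's theorem, $\|f\|$ has all moments. We also use two known facts. Let $\varphi$ be a $C^2$ field on an open subset of $\mathbb R^k$, jointly Gaussian with $f$, whose gradient is nondegenerate at each point. Then almost surely all critical points of $\varphi$ are nondegenerate [AAL, Section 2]. Moreover, for Borel $\Psi\ge0$,
$$\mathbb E\sum_{\nabla\varphi(x)=0}\Psi(x,f)=\int\mathbb E\big[|\det\nabla^2\varphi(x)|\,\Psi(x,f)\,\big|\,\nabla\varphi(x)=0\big]\,p_{\nabla\varphi(x)}(0)\,dx.\tag{5}$$
This is the weighted Kac–Rice formula [AW, Theorems 6.2 and 6.4]. It is stated there for bounded continuous weights, and extends to Borel weights because both sides define measures.

For a triangulation $T$ and an open face $\Gamma$ of $D$, let $\mathcal E_\Gamma$ be the event that some convex combination of $f$ and $f_T$ has a nonregular zero in $\Gamma$. If no $\mathcal E_\Gamma$ occurs, then $f$ and $f_T$ have the same type. Put
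$$Z_K=\{x\in\operatorname{int}D:\ \nabla f(x)=0,\ |f(x)|\le Kh^2\}.$$

**Lemma 6.** Suppose the $d$-simplices of $T$ meeting $\Gamma$ are $(A,h)$-uniform. Then $\mathbb P(\mathcal E_\Gamma)\le C_Ah^2$, and $\mathbb P(\mathcal E_\Gamma)=0$ if $\Gamma$ is a corner. Moreover, with the supremum taken over $(A,h)$-uniform $T$,
$$\lim_{K\to\infty}\limsup_{h\to0}\ \sup_T\,h^{-2}\,\mathbb P(\mathcal E_{\operatorname{int}D},\,Z_K=\emptyset)=0 .$$

*Proof.* At a corner, $f_T=f\neq0$ almost surely. So let $k=\dim\Gamma\ge1$. We may assume that $h$ is small. By (3), a nonregular zero $y\in\Gamma$ of a convex combination satisfies
$$|f(y)|\le C\|f\|h^2,\qquad|\nabla_\Gamma f(y)|\le C\|f\|h .$$
With a larger constant, these inequalities then hold throughout $\Gamma\cap B(y,h)$. Let $L_y$ be the event that they hold at $y$ with this larger constant. By Markov's inequality, for any event $\mathcal S$,
$$\mathbb P(\mathcal E_\Gamma\cap\mathcal S)\le Ch^{-k}\int_\Gamma\mathbb P(L_y\cap\mathcal S)\,dy .$$

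Write $(f(y),\nabla_\Gamma f(y))=(h^2t,hw)$ and regress $f$ on this vector:
$$f=F+\mathbf g\cdot(h^2t,hw).$$
Here $F$ is independent of $(t,w)$. Uniformly in $y$, the deterministic function $\mathbf g$ is bounded in $C^2$, we have $\|F\|\le C\|f\|$, and $(f(y),\nabla_\Gamma f(y))$ has a bounded density. On $L_y$,
$$|t|+|w|\le C\|F\|+Ch(|t|+|w|),$$
so $|t|+|w|\le C'\|F\|$. Thus
$$\mathbb P(\mathcal E_\Gamma\cap\mathcal S)\le Ch^2\int_\Gamma\mathbb E\int_{|t|+|w|\le C'\|F\|}\mathbf 1_{\mathcal S}\big(F+\mathbf g\cdot(h^2t,hw)\big)\,dt\,dw\,dy .$$
Bounding the indicator by $1$ gives the first claim.

Now let $\Gamma=\operatorname{int}D$ and $\mathcal S=\{Z_K=\emptyset\}$. Then $F$ has the law of $F_y$, and $H=\nabla^2F(y)$ is a.s. invertible by (H1). For fixed $y,F,t,w$, the function $h^{-2}f(y+hz)$ converges in $C^2_{\rm loc}$ to $t+w\cdot z+\frac12z\cdot Hz$. This limit has a nondegenerate critical point with value $t-\frac12w\cdot H^{-1}w$. If that value has modulus less than $K$, the indicator vanishes for small $h$. The reverse Fatou lemma, followed by dominated convergence as $K\to\infty$, gives the last claim. ∎

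Summing over the faces proves **Theorem 1(a)**. Letting $h\to0$ also shows that $f$ is almost surely regular.

**Lemma 7.** For almost every $x$, the pair $(x,F_x)$ is almost surely simple.

*Proof.* By (H1), $H_x$ is a.s. invertible. We must exclude other nonregular zeros.

Let $x_0\in\operatorname{int}D$ and $y_0\ne x_0$. By (H2), there are linear combinations $\xi,\tilde\xi$ of $f(x_0),f(y_0)$ such that $g=\operatorname{Cov}(\xi,f(\cdot))$ and $\tilde g=\operatorname{Cov}(\tilde\xi,f(\cdot))$ satisfy
$$g(x_0)=g(y_0)=\tilde g(y_0)=1,\qquad\tilde g(x_0)=0 .$$
Choose neighbourhoods $U\subset\operatorname{int}D$ of $x_0$ and $W\subset D$ of $y_0$ on which $g>0$, and on which $\psi=\tilde g/g$ takes disjoint sets of values. Countably many such products $U\times W$ cover all pairs $(x_0,y_0)$. It therefore suffices to show that, for a.e. $x\in U$, the field $F_x$ a.s. has no nonregular zero in $W$.

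Put $\varphi=f/g$ on $U\cup W$. Let $\mathcal S$ be the event that $\varphi$ takes the same value at a critical point in $U$ and at a point of $W$ that is critical for the restriction to its face. Almost surely all such critical points are nondegenerate.

For any fixed path, the nondegenerate critical points of $\varphi+b\psi$, $b\in\mathbb R$, form countably many $C^1$ branches $y(b)$. Along each branch the critical value has derivative $\psi(y(b))$. So the values on a branch in $U$ and a branch in $W$ agree for only countably many $b$. By Fubini, there is a $b$ for which almost surely no such agreement occurs. The laws of $f+b\tilde g$ and $f$ are equivalent by the Cameron–Martin theorem, so $\mathbb P(\mathcal S)=0$. By (5) and (H1),
$$\mathbb P(\mathcal S\mid\nabla\varphi(x)=0)=0\quad\text{for a.e. }x\in U.$$

Finally, $\varphi=\varphi_0+\xi/\operatorname{Var}\xi$ with $\varphi_0$ independent of $\xi$. Both $\mathcal S$ and $\nabla\varphi$ depend only on $\varphi_0$. Conditioning also on $\varphi(x)=0$ reweights the law of $\varphi_0$ by a multiple of the density of $\xi/\operatorname{Var}\xi$ at $-\varphi_0(x)$. Hence $\mathcal S$ remains a null event. The field $f$ now has the law of $F_x$, and a nonregular zero in $W$ would imply $\mathcal S$. ∎

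Call the points $x$ given by Lemma 7 *good*.

## 5. The cell problem

### 5.1 The cost of a mesh

Let $\mathbb T_A$ be the set of $(A,1)$-uniform triangulations of $\mathbb R^d$. Say that $\mathcal T_j\to\mathcal T$ if every $d$-simplex of $\mathcal T$ is a limit of simplices $S_j\in\mathcal T_j$, and sequences of $d$-simplices $S_j\in\mathcal T_j$ accumulate only at simplices of $\mathcal T$. This is Kuratowski convergence of closed sets of simplices.

The nodal basis ("hat") functions of these triangulations are uniformly Lipschitz. Hence vertices are uniformly separated and barycentric coordinates pass to limits, so a limit of triangulations is a triangulation. Thus $\mathbb T_A$ is compact and metrizable.

Let $(x,F)$ be simple and $\mathcal T\in\mathbb T_A$. For all but countably many $t$, the function $q+t$ vanishes at no vertex. For such $t$, the interpolant $q_{\mathcal T}+t$ is a model by (3). Since gradients converge simplex by simplex, we also have
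$$\mathcal T_j\to\mathcal T,\quad \varphi_j\to q+t\text{ locally uniformly}\quad\Longrightarrow\quad(\varphi_j)_{\mathcal T_j}\rightsquigarrow q_{\mathcal T}+t.\tag{6}$$
Define
$$\ell(x,F,\mathcal T)=\operatorname{Leb}\{t\in\mathbb R:\ I(F\#(q_{\mathcal T}+t))\ne I(F\#(q+t))\},$$
$$c(x,\mathcal T)=p_x\,\mathbb E\big[|\det H_x|\,\ell(x,F_x,\mathcal T)\big]$$
for good $x$. Set $c(x,\cdot)=0$ at all other points of $\mathbb R^d$. Let $c^K$ be the same quantity with $t$ restricted to $[-K,K]$.

These quantities are measurable. Indeed, fix $R,h,\mathcal T$, and in the proof of Lemma 5 use a translation in place of the dilation. This shows that the type of each of the two functions $G_{R,h}[\cdot]$ is locally constant in $(x,F,t)$ wherever that function is regular. The indicator defining $\ell$ is therefore an iterated limit of Borel functions.

By (3), a nonregular zero $z$ of a convex combination of $q+t$ and $q_{\mathcal T}+t$ satisfies $|Hz|\le C_A\|H\|$ and $|q(z)+t|\le C_A\|H\|$. By Lemma 5(3), only values $|t|\le C_A\|H\|^2\|H^{-1}\|$ can therefore contribute to $\ell$. Since $|\det H|\,\|H^{-1}\|\le\|H\|^{d-1}$, we get
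$$c(x,\mathcal T)\le C_A\,p_x\,\mathbb E\|H_x\|^{d+1},\qquad\lim_{K\to\infty}\int_D\sup_{\mathcal T\in\mathbb T_A}(c-c^K)(x,\mathcal T)\,dx=0.\tag{7}$$
By (6), Lemma 5(2) and dominated convergence, $c(x,\cdot)$ and $c^K(x,\cdot)$ are continuous on $\mathbb T_A$. By Lemma 5(4), $c(x,\lambda\mathcal T)=\lambda^2c(x,\mathcal T)$.

Introduce the window averages
$$c_L(x,\mathcal T)=L^{-d}\int_{[0,L]^d}c(x,\mathcal T-z)\,dz,\qquad\rho_L(\mathcal T)=L^{-d}\,\#\{\text{vertices of }\mathcal T\text{ in }[0,L)^d\}.$$
If $\mathcal T$ is periodic under a full-rank lattice, these have limits $\bar c(x,\mathcal T)$ and $\bar\rho(\mathcal T)$ as $L\to\infty$. We define
$$\boxed{\ \kappa(x)=\inf_{\mathcal T\text{ periodic}}\ \bar\rho(\mathcal T)^{2/d}\;\bar c(x,\mathcal T).\ }\tag{8}$$
The expression being minimised is invariant under dilations of $\mathcal T$.

### 5.2 Proof of the bounds (2)

The upper bound follows from (7), applied to one fixed periodic triangulation.

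For the lower bound, let $H$ be positive definite and $-\min_vq(v)<t<0$, where $v$ ranges over the vertices of $\mathcal T$. For large $R$ and small $h$, the function $G_{R,h}[q_{\mathcal T}+t]$ is positive on $\overline B(x,3Rh)$. The function $G_{R,h}[q+t]$ is positive there except on a solid ellipsoid, and the two agree outside this ball. So their sets $N^-$ differ by one contractible component, and their values of $I$ differ. The negative definite case is symmetric. Hence, for definite $H$,
$$\ell(x,F,\mathcal T-z)\ge\min_v|q(v-z)|.$$

The set $\{|q|\le s\}$ has volume $a_H(s)=\omega_d(2s)^{d/2}|\det H|^{-1/2}$. So the proportion of $z$ with $\min_v|q(v-z)|>s$ is at least $(1-\bar\rho(\mathcal T)a_H(s))_+$. The lower bound follows from the identity
$$\int_0^\infty(1-\rho\,a_H(s))_+\,ds=\frac{d\,\omega_d^{-2/d}}{2(d+2)}\,|\det H|^{1/d}\rho^{-2/d}.\tag{9}$$

### 5.3 Proof of Theorem 1(d)

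**The Euler characteristic.** Put
$$F^s=F+s\,\theta((\cdot-x)/r)\,\big(q(\cdot-x)-F\big),\qquad0\le s\le1 .$$
As $r\to0$, $\|F^s-F\|\to0$ uniformly in $s$. For a small fixed $r$, all pairs $(x,F^s)$ are therefore simple, and $(*)$ and (4) hold uniformly in $s$. By Lemma 4, $F\#Q=F^1\#Q$.

Now build $G_{R,h}[Q]$ and $G_{R,h}[Q']$ from $F^1$, with $3Rh<r$. They agree outside $B(x,3Rh)$, and both equal $q(\cdot-x)$ near $\partial B(x,r)$. By Mayer–Vietoris, the differences between the Euler characteristics of their sets $N^\pm$ can be computed inside $\overline B(x,r)$. There the two functions involve only $q,Q,Q'$. Thus $\ell(x,F,\mathcal T)=\ell_\chi(H,\mathcal T)$ depends only on $H$ and $\mathcal T$, and $\kappa(x)$ depends only on $p_x$ and the law of $H_x$.

**Dimension one.** Take the triangulation with vertex set $\mathbb Z-z$, and let $H>0$; the case $H<0$ is symmetric. If $t>0$, convex combinations of $q+t$ and $q_{\mathcal T}+t$ have no zeros. If $t<-\min_vq(v)$, they are convex and negative somewhere, so their zeros are regular. With Lemma 5(3) and §5.2, this gives $\ell=\frac12|H|\operatorname{dist}(z,\mathbb Z)^2$. Its average over $z$ is $|H|/24$, so
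$$\kappa(x)=\kappa_-(x)=\tfrac1{24}\,p_x\,\mathbb EH_x^2 .$$
In the notation of [MW10, Theorem 1.4], Gaussian regression gives
$$p_x=\frac{e^{-\mathcal B}}{2\pi(\mathcal R^m_{3,3})^{1/2}},\qquad\operatorname{Var}H_x=\frac{\det\mathcal R}{\mathcal R^m_{3,3}},\qquad\frac{(\mathbb EH_x)^2}{\operatorname{Var}H_x}=\mathcal A .$$
Hence
$$\kappa=\frac{\det\mathcal R}{48\pi(\mathcal R^m_{3,3})^{3/2}}\,(1+\mathcal A)\,e^{-\mathcal B}=\mathcal C.\qquad∎$$

**Example.** Let $I$ be the pair of Euler characteristics. The argument for independence of $R$ shows that $\theta$ may be replaced by any cutoff equal to $1$ near $0$. The ball in the Mayer–Vietoris step may be replaced by an ellipsoid, since the sets $\{\pm q\ge0\}$ are cones. Therefore
$$\ell_\chi(wB^{\mathsf T}HB,\mathcal T)=w\,\ell_\chi(H,B\mathcal T)\qquad(w>0,\ B\in GL_d).$$

Let $f$ be the centred polynomial with covariance $(1+x\cdot y)^N$, $N\ge2$. Then $f=w\cdot(\hat f\circ\gamma)$, where $w=(1+|x|^2)^{N/2}$, $\gamma(x)=(1,x)/\sqrt{1+|x|^2}$, and $\hat f$ is rotation invariant on the sphere. Write $B=d\gamma(x)$ in an orthonormal frame. Then $p_x\propto w^{-d-1}|\det B|^{-1}$, and $H_x$ has the law of $wB^{\mathsf T}\hat HB$, where the law of $\hat H$ does not depend on $x$. Substituting in (8) gives $\kappa\propto|\det B|^{1+2/d}$. The optimal density is thus
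$$\rho_*(x)\ \propto\ (1+|x|^2)^{-(d+1)/2}.$$

## 6. The asymptotic error of a given mesh

Extend a triangulation $T$ of $D$ to $\mathbb R^d$ by repeated reflection in the faces of $D$. If $T$ is $(A,h)$-uniform, put $T^x=(T-x)/h\in\mathbb T_A$.

**Proposition 8.** Let $T_j$ be $(A,h_j)$-uniform with $h_j\to0$. Suppose its $d$-simplices meeting $\partial D$ are $(A_0,\delta h_j)$-uniform. Then for every $L>0$,
$$-o(1)\ \le\ h_j^{-2}e(T_j)-\int_Dc_L(x,T_j^x)\,dx\ \le\ C_{A_0}\delta^2+o(1).$$
The constant $C_{A_0}$ does not depend on $A$, and is zero if $d=1$.

The boundary hypothesis always holds with $A_0=A$ and $\delta=1$.

*Proof.* Drop the index $j$. Let $\mathcal W$ be the event $I(f_T)\ne I(f)$, and let $\mathcal W'=\mathcal W\cap\{\#Z_K=1\}$. By Lemmas 4 and 6,
$$\mathbb E[\#Z_K;\mathcal W']\le e(T)\le\mathbb E[\#Z_K;\mathcal W]+\mathbb P(\mathcal E_{\operatorname{int}D},Z_K=\emptyset)+C_{A_0}\delta^2h^2.\tag{10}$$

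Given $f(x)=h^2t$ and $\nabla f(x)=0$, the field has the law of $f_{x,t}=F_x+h^2tg_x$. Here $g_x$ is deterministic and uniformly bounded in $C^2$, with $g_x(x)=1$ and $\nabla g_x(x)=0$. Let $p_x(s)$ be the density of $(f(x),\nabla f(x))$ at $(s,0)$. By (5), for any event $\mathcal S$,
$$h^{-2}\,\mathbb E[\#Z_K;\mathcal S]=\int_D\int_{-K}^Kp_x(h^2t)\,\mathbb E\big[|\det\nabla^2f_{x,t}(x)|\,\mathbf 1_{\mathcal S}(f_{x,t})\big]\,dt\,dx.\tag{11}$$

Fix a good $x$. We claim that, for both $\mathcal S=\mathcal W$ and $\mathcal S=\mathcal W'$, the inner integral equals $c^K(x,T^x)+o(1)$. By compactness of $\mathbb T_A$ and continuity of $c^K(x,\cdot)$, we may assume that $T^x\to\mathcal T$.

Fix a path for which $(x,F_x)$ is simple, and a $t\neq0$ for which $q+t$ vanishes at no vertex of $\mathcal T$. By (3), both $f_{x,t}$ and its interpolant are within $O(h)$ of $F_x$ in Lipschitz norm. Also $h^{-2}f_{x,t}(x+h\,\cdot)\to q+t$ in $C^2_{\rm loc}$. By (6) and Lemma 5(1), the two functions eventually have types $F_x\#(q+t)$ and $F_x\#(q_{\mathcal T}+t)$.

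Moreover, eventually $Z_K=\{x\}$ for $f_{x,t}$. Indeed, $\nabla f_{x,t}$ is injective on a fixed ball around $x$, and $|F_x|+|\nabla F_x|$ is bounded below outside that ball. Dominated convergence now proves the claim.

The inner integral in (11) is bounded uniformly in $x$ and small $h$. So for both events, (11) equals $\int_Dc^K(x,T^x)\,dx+o(1)$. Insert this in (10) and let $K\to\infty$, using (7) and Lemma 6. This proves the proposition with $c$ in place of $c_L$.

Finally, $T^{x+hz}=T^x-z$, so for every $z$,
$$\int c(x,T^x)\,dx=\int c(x+hz,T^x-z)\,dx .$$
The map $x\mapsto c(x,\cdot)$ belongs to $L^1(\mathbb R^d;C(\mathbb T_A))$, where translations act continuously. The right side is therefore $\int c(x,T^x-z)\,dx+o(1)$, uniformly for $z\in[0,L]^d$. Average over $z$. ∎

## 7. Optimising over meshes

Let $\mathcal K_m$ be the Kuhn triangulation, which divides each cube of the grid $m^{-1}\mathbb Z^d$ into $d!$ simplices according to the order of the coordinates. It is invariant under $m^{-1}\mathbb Z^d$, and it is $(A_0,1/m)$-uniform for some $A_0=A_0(d)$.

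**Lemma 9 (gluing).** Given $A$ and an integer $m\ge2$, there is $A'\geq A$ with the following property. Let $\mathcal T\in\mathbb T_A$ have its vertices in $m^{-1}\mathbb Z^d$, and let $L\ge3$ be an integer. Then $[0,L]^d$ has an $(A',1)$-uniform triangulation that agrees with $\mathcal T$ at distance more than $A'$ from the boundary, and whose simplices meeting the boundary belong to $\mathcal K_m$.

*Proof.* Let $B=[1,L-1]^d$. Let $\sigma$ and $\tau$ range over the relatively open simplices of $\mathcal T$ and $\mathcal K_m$, respectively. Partition $[0,L]^d$ into the nonempty sets of three kinds:

* $\sigma\cap\operatorname{int}B$;
* $\sigma\cap\tau$ with $\tau\subset\partial B$;
* $\tau\subset[0,L]^d\setminus B$.

Each cell is a relatively open convex polytope, and its relative boundary is a union of cells of lower dimension.

Triangulate the cells in order of increasing dimension. Keep each $\sigma$ whose closure lies in $\operatorname{int}B$, and each $\tau$ whose closure misses $B$. All faces of a kept simplex are also kept. Triangulate every other cell by coning its already triangulated boundary from its centroid.

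The result agrees with $\mathcal T$ and $\mathcal K_m$ where required. The simplices of $\mathcal T$ and $\mathcal K_m$ have bounded diameter, and they and $B$ have vertices in $m^{-1}\mathbb Z^d$. So up to translation the construction produces simplices from a finite list depending only on $A,m,d$. This gives $A'$. ∎

Let $\mathscr P$ be the countable family of triangulations of $\mathbb R^d$ that have rational vertices and are invariant under $L\mathbb Z^d$ for some positive integer $L$.

**Lemma 10 (periodisation).** Fix a good $x$, a constant $A$ and $\varepsilon>0$. For all sufficiently large integers $L$ and every $\mathcal T\in\mathbb T_A$, there is $\mathcal P\in\mathscr P$ with
$$|\bar c(x,\mathcal P)-c_L(x,\mathcal T)|<\varepsilon,\qquad|\bar\rho(\mathcal P)-\rho_L(\mathcal T)|<\varepsilon .$$

*Proof.* Move each vertex of $\mathcal T$ to a nearest point of $m^{-1}\mathbb Z^d$. The piecewise affine extension of the displacement has Lipschitz constant at most $C_A/m$. For large $m$, adding it to the identity therefore gives a homeomorphism of $\mathbb R^d$, which maps $\mathcal T$ to some $\mathcal T'\in\mathbb T_{2A}$. By uniform continuity of $c(x,\cdot)$ on $\mathbb T_{2A}$, we can fix $m$ so that
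$$|c(x,\mathcal T-z)-c(x,\mathcal T'-z)|<\varepsilon/3\quad\text{for all }\mathcal T\text{ and }z .$$

Apply Lemma 9 to $\mathcal T'$ and extend the result periodically. The copies match along their boundaries, giving $\mathcal P\in\mathscr P\cap\mathbb T_{A'}$ with $A'$ independent of $L$ and $\mathcal T$.

By uniform continuity on $\mathbb T_{A'}$, there is $R$ such that triangulations in $\mathbb T_{A'}$ agreeing on $B(0,R)$ have costs within $\varepsilon/3$. Now $\mathcal P-z$ and $\mathcal T'-z$ agree on $B(0,R)$ for all but a proportion $O(1/L)$ of $z\in[0,L]^d$, and $c$ is bounded on $\mathbb T_{A'}$. The vertex counts of $\mathcal P$ and $\mathcal T$ in $[0,L)^d$ differ by $O(L^{d-1})$. Both inequalities follow for large $L$. ∎

In particular, the infimum in (8) may be taken over $\mathscr P$, so $\kappa$ is measurable.

**Proof of Theorem 1(b).** Put $h_j=|T_j|^{-1/d}$ and fix $\varepsilon>0$. Define
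$$\eta_L(x)=\sup_{\mathcal T\in\mathbb T_A}\Big[\kappa(x)\big(\rho_L(\mathcal T)+\varepsilon\big)^{-2/d}-\varepsilon-c_L(x,\mathcal T)\Big]_+ .$$
The function $\eta_L$ is measurable, since the supremum can be taken over countable dense subsets of the finitely many level sets of $\rho_L$. It is bounded uniformly in $L$. By Lemma 10 and (8), it vanishes at each good $x$ for all large integers $L$. Hence $\int\eta_L\to0$.

For fixed $L$, the functions $x\mapsto\rho_L(T_j^x)$ are averages of the normalised vertex measure over cubes of side $Lh_j$. They are uniformly bounded and converge weak-$*$ in $L^\infty(D)$ to $\rho$. Bound the convex function $s\mapsto(s+\varepsilon)^{-2/d}$ below by its tangent line at $\rho(x)$. Proposition 8 then gives
$$\liminf_jh_j^{-2}e(T_j)\ge\int_D\kappa\,(\rho+\varepsilon)^{-2/d}-\varepsilon-\int_D\eta_L .$$
Let $L\to\infty$ and then $\varepsilon\to0$ to obtain the first inequality. By Hölder's inequality and $\int\rho\le1$,
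$$\int\kappa^{d/(d+2)}=\int(\kappa\rho^{-2/d})^{d/(d+2)}\rho^{2/(d+2)}\le\Big(\int\kappa\rho^{-2/d}\Big)^{d/(d+2)},\tag{12}$$
with equality only if $\rho=\rho_*$ a.e. ∎

**Proof of Theorem 1(c).** Enumerate $\mathscr P=\{\mathcal P_1,\mathcal P_2,\dots\}$. For good $x$, dilate a near-minimiser in (8) so that its density is $\rho(x)$, and apply Lemma 10. This gives an index $i$ with
$$|\bar\rho(\mathcal P_i)-\rho(x)|<\varepsilon,\qquad\bar c(x,\mathcal P_i)<\kappa(x)\rho(x)^{-2/d}+\varepsilon .$$
Let $i(x)$ be the first such index. It is a measurable function of $x$.

For a large $N$, replace $i(x)$ by $1$ wherever $i(x)>N$. Then alter $i$ on a set of small measure, keeping $i\le N$, so that it is constant on each cube of some grid of side $1/k$. Each $\bar c(\cdot,\mathcal P_i)$ is bounded, so we can ensure that
$$\int_D|\bar\rho(\mathcal P_{i(x)})-\rho(x)|\,dx<2\varepsilon,\qquad\int_D\bar c(x,\mathcal P_{i(x)})\,dx<\int_D\kappa\rho^{-2/d}+2\varepsilon .$$

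Let $L_0$ be a common period of $\mathcal P_1,\dots,\mathcal P_N$. Let $m\geq2$ be a common denominator of their vertices, so large that the constant of Proposition 8 satisfies $C_{A_0}m^{-2}<\varepsilon$.

For an integer $L\geq3$, put $h=1/(kL)$. In each grid cube place the triangulation that Lemma 9 produces from the corresponding $\mathcal P_i$, scaled by $h$. These fit together into an $(A',h)$-uniform triangulation $S_L$ of $D$, with $A'$ independent of $L$. Its $d$-simplices meeting $\partial D$ are $(A_0,h/m)$-uniform.

If $x$ is interior to a grid cube, then $S_L^x$ agrees with a translate of $\mathcal P_{i(x)}$ on a ball whose radius tends to infinity with $L$. By uniform continuity, $c_{L_0}(x,S_L^x)\to\bar c(x,\mathcal P_{i(x)})$. Proposition 8 and bounded convergence give
$$\limsup_Lh^{-2}e(S_L)\le\int_D\kappa\rho^{-2/d}+3\varepsilon .$$
Also $h^d\sum_v\delta_v\to\bar\rho(\mathcal P_{i(x)})\,dx$, a measure whose mass is within $2\varepsilon$ of $1$. In particular $|S_{L+1}|/|S_L|\to1$. Let $T_n$ be the last $S_L$ with at most $n$ vertices. Since $\varepsilon$ can be taken arbitrarily small, (c) follows. ∎

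## 8. Arbitrary samples

**Proof of Theorem 2.** Put $h=n^{-1/d}$ and let $\mathcal M_n$ be the event in the theorem. Pass to a subsequence that realises the lower limit and along which $n^{-1}\sum_{v\in V_n}\delta_v$ converges weakly to a measure $\nu$. Let $\rho$ be the density of the absolutely continuous part of $\nu$, so that $\int\rho\le1$. Fix $K,\varepsilon>0$.

Let $(x,F_x)$ be simple with $H=H_x$ definite, and let $t$ have the sign opposite to $H$. Put
$$E=E(H,|t|)=\{z:\ |q(z)|\le(1+\varepsilon)|t|\}.$$
We have $h^{-2}f_{x,t}(x+h\,\cdot)\to q+t$ locally uniformly. So for large $n$, the component of $\{f_{x,t}\ne0\}$ containing $x$ lies in $x+hE$. It misses $V_n$ if $x\notin V_n+hE$. As in Proposition 8, eventually $\#Z_K=1$ when $|t|\le K$.

Apply (11) with $\mathcal S=\mathcal M_n\cap\{\#Z_K=1\}$. Dominated convergence gives
$$h^{-2}\,\mathbb P(\mathcal M_n)\ge\int_{H\text{ definite}}\int_0^K\int_Dw(x,H)\,\mathbf 1\{x\notin V_n+hE(H,s)\}\,dx\,ds\,dH-o(1).$$
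Here $w(x,H)$ is $|\det H|$ times the density of $(f,\nabla f,\nabla^2f)(x)$ at $(0,0,H)$. It is continuous in $x$.

Fix $H$ and $s$. For any continuous $\phi:D\to[0,1]$, the innermost integral is at least
$$\int_Dw\phi\,dx-\sum_{v\in V_n}\int_{(v+hE)\cap D}w\phi\,dx .$$
Its lower limit is therefore at least $\int w\phi\,dx-|E|\int w\phi\,d\nu$. Remove from $\{\rho|E|<1\}$ a Lebesgue-null set carrying the singular part of $\nu$, and let $\phi$ approach the indicator of the remaining set in $L^1(dx+d\nu)$. This gives the lower bound $\int w\,(1-\rho|E|)_+\,dx$.

Apply Fatou's lemma in $(H,s)$, and then let $K\to\infty$ and $\varepsilon\to0$. By (9),
$$\liminf_nh^{-2}\,\mathbb P(\mathcal M_n)\ge\int_D\kappa_-\rho^{-2/d}.$$
If the right side is finite, then $\rho>0$ a.e., and (12) with $\kappa_-$ in place of $\kappa$ completes the proof. ∎

**Proof of Corollary 3.** Almost surely, the zeros of $f$ are simple and avoid the grid. If a component of $\{f\ne0\}$ misses the grid, then some cell contains two zeros. The sample then has fewer sign changes than $f$ has zeros, so $\beta_0(N^+)+\beta_0(N^-)$ is undercounted. Theorem 2 and $\kappa_-=\mathcal C$ give the lower bound for every sequence of grids.

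Now let $T$ be the Mischaikow–Wanner grid and $h=1/M$. Since $\rho_*\propto\mathcal C^{1/3}$ is continuous and positive, $T$ is $(A,h)$-uniform for a fixed $A$. For interior $x$, every limit point of $T^x$ is a translate of $\rho_*(x)^{-1}\mathbb Z$. By §5.3 and scaling, such a translate has $c_L=\mathcal C(x)\rho_*(x)^{-2}+O(1/L)$, uniformly over good $x$. Proposition 8 has no boundary term for $d=1$. Letting $M\to\infty$ and then $L\to\infty$ gives
$$M^2e(T)\to\int\mathcal C\rho_*^{-2}=\Big(\int\mathcal C^{1/3}\Big)^3.\qquad∎$$
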